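\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Sharp Time Scales in Scar Intensity Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Scar intensities are usually modeled by adjusting random matrix theory
to the known recurrences of a wave packet.
We solve this model exactly, for arbitrary recurrences prescribed up to
any time below the Heisenberg time.
The intensities, divided by their local mean, obey the Porter--Thomas
law if and only if the ratio of these two times tends to zero, and they
then do so in a single spectrum.
For intensities divided by a low resolution spectrum, we derive the
plateau and the parabolic growth of the deviation that have been
observed in the stadium billiard.
\end{abstract}
\maketitle

Classical periodic orbits (POs) organize the spectra of chaotic quantum
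systems \cite{gut}.
A wave packet launched along an unstable PO returns several times before
it disperses, and these returns group its spectrum into bands of scarred
states \cite{heller}.
Later returns are carried by homoclinic excursions \cite{tom,homo}, and
semiclassical methods can follow them to long times \cite{ver}.
One would like to know how much of the statistics of the intensities is
fixed by this information.

The fluctuations left over are usually assigned to random matrix theory
(RMT), which gives the Porter--Thomas (PT) law \cite{pt}, also obtainable
by maximizing an entropy \cite{al}.
Kaplan and Heller \cite{kh} wrote each intensity as a short time envelope
times a PT variable, and Lee and Creagh \cite{lc} conjectured a joint
version of this law.
Smith and Kaplan \cite{sk} gave an approximate scheme for merging general
recurrences with RMT, valid well below the Heisenberg time $T_H$.
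Exact or rigorous results exist for a rank one perturbation \cite{bog}
and for matrices with added noise \cite{noise}, but these ensembles do not
hold the recurrences fixed.
Wisniacki, Borondo, Vergini and Benito \cite{wbvb}, using a procedure of
Sibert and Borondo, divided the scar intensities of the stadium by their
own low resolution envelope.
They found numerically that the squared deviation from PT first falls with
the smoothing time, then stays on a plateau whose length scales with
$T_H$, and finally grows roughly as a parabola.
They attributed the plateau to longer POs.

In this Letter we condition RMT exactly on all recurrences up to a given
time, and prove four results.
We obtain the law of an intensity at finite size.
We bound its departure from PT on both sides, with optimal constants that
do not depend on the recurrences.
We prove the Kaplan--Heller factorization for a single spectrum, over the
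whole range in which it can hold.
Finally, we derive the three regimes of Ref.~\onlinecite{wbvb}.
These are theorems about the conditioned ensemble.
That a given billiard is a typical member of it is the usual RMT
hypothesis, which we do not prove.

Consider one band of a scar spectrum, of width $2\pi/T_0$, where $T_0$ is
the period of the PO and $\hbar=1$.
It holds $N$ levels, so that $T_H=NT_0$.
Let $\theta_j=E_jT_0$ mod $2\pi$, and let $w_j$ be the intensities, with
$\sum_jw_j=1$.
The correlation function of the band after $t$ periods is
\begin{equation}
 c_t=\sum_j w_j\,e^{-it\theta_j}.
\end{equation}
Without dynamical information, RMT takes the $\theta_j$ from the circular
orthogonal ensemble (COE) and sets $w_j=g_j/\sum_l g_l$.
The $g_j$ are independent of each other and of the levels, with density
\begin{equation}
 P_{\rm PT}(g)=(2\pi g)^{-1/2}e^{-g/2}.
\end{equation}
We call this a COE spectrum, and condition it on the values of
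$c_1,\dots,c_M$, where $M\ge1$ and $n=N-M\ge2$.
These values may contain the contributions of any orbits.
We only require the matrix $(c_{t-t'})_{0\le t,t'\le M}$ to be positive
definite, as it is for every spectrum with more than $M$ lines.
Below, $\E$ is the ensemble average, $\oint$ means $\int d\theta/2\pi$
over the circle, and $\langle f(y)\rangle=N^{-1}\sum_jf(y_j)$ is an
average within one spectrum.

The conditioning is carried out with the Schur algorithm, whose standard
properties we recall \cite{simon}.
Write
\begin{equation}
 F(z)=\sum_jw_j\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z}
     =\frac{1+s_0(z)}{1-s_0(z)},
\end{equation}
and define parameters $\alpha_k$ by
$s_k=z(\alpha_k+s_{k+1})/(1+\bar\alpha_ks_{k+1})$ and $s_k(0)=0$.
They satisfy $|\alpha_k|<1$ until the last step,
$s_{N-1}=\alpha_{N-1}z$, where $|\alpha_{N-1}|=1$.
Giving $c_1,\dots,c_M$ is equivalent to giving
$\alpha_0,\dots,\alpha_{M-1}$.
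Define polynomials by $p_0=1$ and
\begin{equation}
 p_{k+1}=\frac{zp_k-\bar\alpha_kp_k^*}{\sqrt{1-|\alpha_k|^2}},\qquad
 p_k^*(z)=z^k\,\overline{p_k(1/\bar z)},
\end{equation}
and define $q_k$ in the same way from the $-\alpha_k$.
With $s=s_M$, induction gives
\begin{equation}
 F=\frac{q_M^*+q_Ms}{p_M^*-p_Ms},\qquad p_M^*q_M+p_Mq_M^*=2z^M.
 \label{eq:F}
\end{equation}
On $z=e^{i\theta}$ one has $p_M/p_M^*=e^{i\psi}$ and $s=e^{i\Psi}$, where
the phases $\psi$ and $\Psi$ increase and wind $M$ and $n$ times.
The data will enter only through
\begin{equation}
 B(\theta)=\frac1{|p_M|^2},\qquad
 h(\theta)=\psi'=B\sum_{k<M}|p_k|^2,
\end{equation}
which satisfy $\oint B=1$ and $\oint h=M$.
The function $B$ is Burg's maximum entropy spectrum for the given
recurrences \cite{burg}.
It is the boundary value of ${\rm Re}\,F_0$, where $F_0$ is $F$ with $s$
set to zero.
The poles and residues of eq.~(\ref{eq:F}) are given by
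\begin{equation}
 \psi(\theta_j)+\Psi(\theta_j)=2\pi j,\qquad
 w_j=\frac{B(\theta_j)}{h(\theta_j)+\Psi'(\theta_j)}.
 \label{eq:quant}
\end{equation}

Killip and Nenciu \cite{kn} proved that the $\alpha_k$ of a COE spectrum
are independent, with densities proportional to
$(1-|\alpha_k|^2)^{(N-k-3)/2}$ on the disk, except that $\alpha_{N-1}$ is
uniform on the circle.
Conditioning therefore leaves $\alpha_M,\dots,\alpha_{N-1}$ with the law
of a COE spectrum of $n$ levels.
Multiplying all of them by $e^{i\lambda}$ preserves this law and adds
$\lambda$ to $\Psi$.
Hence, whatever the data:
(i) the random function $\Psi'$ is stationary, and given $\Psi'$ the
additive constant in $\Psi$ is uniform mod $2\pi$;
(ii) for each fixed $\lambda$, the solutions of
$\Psi+\lambda\in2\pi\mathbb Z$, with intensities $1/\Psi'$, form a COE
spectrum of $n$ levels.
We shall also use two known facts about the COE \cite{coe}.
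Its form factor obeys
\begin{equation}
 \E\Big|\sum_je^{it\theta_j}\Big|^2\le2\min(|t|,n),\qquad t\ne0,
 \label{eq:form}
\end{equation}
and its $k$-point correlation functions are bounded by $C_kn^k$.
The number of levels in an arc of $L\ge1$ mean spacings thus has
$k$th moment $O(L^k)$.

Our first result is the joint law of a level and its intensity.
Let $v$ be $n$ times an intensity of a COE spectrum of $n$ levels.
Its density is proportional to $v^{-1/2}(1-v/n)^{(n-3)/2}$ on $(0,n)$, and
$\E v=1$.
With $a=h/n$, we have for any function $\Phi\ge0$
\begin{equation}
 \E\sum_j\Phi(\theta_j,w_j)
 =n\oint\E\Big[(1+av)\,\Phi\Big(\theta,\frac{Bv/n}{1+av}\Big)\Big].
 \label{eq:law}
\end{equation}
To prove it, average eq.~(\ref{eq:quant}) over the constant in $\Psi$.
The left side becomes
$\oint\E[(h+\Psi')\Phi(\theta,B/(h+\Psi'))]$.
The same average applied to the spectrum in (ii), together with
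stationarity, gives $\E[\Psi'G(\Psi')]=n\,\E G(n/v)$ for any $G$.
Combining the two identities gives eq.~(\ref{eq:law}).
This averaging is the classical one of Aleksandrov \cite{simon}.
Such phases were used for level statistics in Ref.~\onlinecite{ks}, and
the relation between $\Psi'$ and $v$ is the analog of that between delay
times and intensities \cite{of}.

The choices $\Phi=1$ and $\Phi=w$ on an arc show that the mean level
density is $n+h$ and that the mean spectrum is exactly $B$.
The intensity divided by its local mean is therefore
\begin{equation}
 y_j=[n+h(\theta_j)]\,w_j/B(\theta_j).
\end{equation}
At given $\theta$ it has the law of $(1+a)v/(1+av)$, weighted by
$(1+av)/(1+a)$.
As $n\to\infty$ at fixed $a$, its density tends to
\begin{equation}
 P_a(y)=\frac{(1+a)\,e^{-y/[2(1+a-ay)]}}
             {\sqrt{2\pi y}\,(1+a-ay)^{5/2}},\quad 0<y<1+\frac1a .
\end{equation}
This interpolates between PT at $a=0$ and a completely determined
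intensity at $a=\infty$.

Our second result measures the departure from PT.
Put $m_2=\E v^2=3n/(n+2)$ and $m_3=\E v^3=15n^2/[(n+2)(n+4)]$.
Then, for all data,
\begin{equation}
 (m_2-1)\frac MN\le m_2-\E\langle y^2\rangle\le(m_3-m_2)\frac MN .
 \label{eq:sharp}
\end{equation}
For large $n$, the second moment thus lies below $m_2$ by between $2/N$
and $12/N$ per known return, regardless of the orbits involved.

Indeed, eq.~(\ref{eq:law}) gives
$\E\langle f(y)\rangle=(n/N)\oint Q(a)$, where
\begin{equation}
 Q(a)=\E\Big[(1+av)\,f\Big(\frac{v+av}{1+av}\Big)\Big].
\end{equation}
Let $f$ be convex.
Then $uf(u'/u)$ is jointly convex in $(u,u')$, so $Q$ is convex.
Also, the argument of $f$ is an average of $v$ and $1$ with weights $1$
and $av$, so $Q(a)\le\E f(v)+af(1)$.
Since $\oint a=M/n$,
\begin{equation}
 \frac nN\,Q\Big(\frac Mn\Big)\le\E\langle f(y)\rangle
 \le\frac nN\,\E f(v)+\frac MN f(1).
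 \label{eq:convex}
\end{equation}
For $f=y^2$, the tangent at the origin gives
$Q(a)\ge m_2+a(2m_2-m_3)$, and eq.~(\ref{eq:sharp}) follows.

Neither 2 nor 12 can be improved.
Take $c_1=\dots=c_{M-1}=0$ and $c_M=\alpha$, for which
\begin{equation}
 B=\frac hM=\frac{1-|\alpha|^2}{|1-\alpha e^{iM\theta}|^2}.
 \label{eq:example}
\end{equation}
At $\alpha=0$ the lower bound in eq.~(\ref{eq:convex}) is attained, which
gives 12 as $M/N\to0$.
As $|\alpha|\to1$ the upper bound is approached, because $a$ concentrates
on a set of vanishing measure and $Q(a)/a\to f(1)$ at infinity.
Equation~(\ref{eq:convex}) also gives $\E\langle y^3\rangle\le15$.
Convergence of the mean histogram to PT therefore implies
$\E\langle y^2\rangle\to3$, and so it requires $M/N\to0$.

Our third result is that this condition is also sufficient, even for a
single spectrum.
From now on $f$ is smooth with compact support in $(0,\infty)$, and
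constants may depend on $f$.
For all data,
\begin{equation}
 \E\,\big|\langle f(y)\rangle-\E f(g)\big|\le C\,(M/N)^{1/3},
 \label{eq:single}
\end{equation}
where $g$ is a PT variable.

The proof compares the spectrum with pieces of unconditioned ones.
We may assume $M\le N/2$.
Divide the circle into $N/L$ equal arcs $J$.
Let $\psi_J$ be the value of $\psi$ at the left end of $J$, and $2\pi M_J$
its increase across $J$, so that $\sum_JM_J=M$.
Define reference levels $\hat\theta_j\in J$ by
$\psi_J+\Psi(\hat\theta_j)=2\pi j$, with intensities
$\hat w_j=1/\Psi'(\hat\theta_j)$.
By (ii), those of each arc are a piece of a COE spectrum.
Since $\psi$ increases, every reference level has a true partner
$\theta_j\le\hat\theta_j$ in the same arc.
The mean number of true levels without a partner is thus $N-n=M$.

A point $\theta\in J$ lies between $\theta_j$ and $\hat\theta_j$ only if
$\psi_J\le2\pi j-\Psi(\theta)\le\psi(\theta)$.
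By (i), the mean number of such $j$, given $\Psi'$, is at most $M_J$.
For any function $G(\theta)$ determined by $\Psi'$, the sum over pairs
therefore obeys
\begin{equation}
 \E\sum_j|G(\theta_j)-G(\hat\theta_j)|
 \le\sum_JM_J\,\E\!\int_J|G'|\,d\theta .
 \label{eq:pair}
\end{equation}
For $G=N\theta$ the right side is $2\pi LM$.
Next take $G=f(n/\Psi')$.
Since $s$ is a Blaschke product of degree $n$, $\Psi'$ is a sum of $n$
Poisson kernels.
Unless it is constant, it takes each value at most $2n$ times.
The total variation of $G$ is then at most $2n\int|f'|$, and by
stationarity the right side of eq.~(\ref{eq:pair}) is at most
$2LM\int|f'|$.

Two replacements remain.
At a true level put $v=n/\Psi'$, so that $|y-v|=av|1-v|/(1+av)$.
By eq.~(\ref{eq:law}), the sum of these differences has mean
$M\,\E[v|1-v|]\le4M$.
At a reference level write $\hat w_j=g_j/\sum_lg_l$, using one set of $n$
independent PT variables for each arc.
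Given the reference levels,
$\E|n\hat w_j-g_j|=n^{-1}\E|n-\sum_lg_l|\le(2/n)^{1/2}$.
Altogether,
\begin{equation}
 \E\sum_j\big[N|\theta_j-\hat\theta_j|+|f(y_j)-f(g_j)|\big]
 \le C(LM+\sqrt N).
 \label{eq:couple}
\end{equation}
Within an arc, the sum of $f(g_j)-\E f(g)$ has variance $O(L)$.
Adding the absolute values of these sums bounds the left side of
eq.~(\ref{eq:single}) by $C(LM/N+L^{-1/2})$, and no independence between
arcs is needed.
The choice $L\simeq(N/M)^{2/3}$ proves eq.~(\ref{eq:single}).

Equation~(\ref{eq:couple}) also holds for $f=\arctan$, with the same
proof.
If $L\to\infty$ and $LM/N\to0$, it follows that
$N(\theta_j-\hat\theta_j)\to0$ and $y_j-g_j\to0$ for most levels.
Here ``most'' means all but a fraction that tends to zero in probability.
Locally, the spectrum thus consists of COE levels whose $y_j$ are
independent PT variables.
This is the Kaplan--Heller factorization.

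We now turn to the quantity studied in Ref.~\onlinecite{wbvb}, where the
envelope is computed from the spectrum itself:
\begin{equation}
 x_j=\frac{Nw_j}{I_\tau(\theta_j)},\qquad
 I_\tau(\theta)=\sum_lw_lK(\theta-\theta_l).
\end{equation}
The window $K(\theta)=\sum_te^{it\theta-t^2/8\tau^2}$ is the periodic
version of the Gaussian $e^{-2\tau^2\theta^2}$, normalized to $\oint K=1$,
and $\tau\ge1$ is the smoothing time in periods.
Let $B_\tau=K*B$.
We take $N\to\infty$ with $M/N\to0$.
The data may vary with $N$, subject to
\begin{equation}
 -\oint\ln B=-\sum_{k<M}\ln(1-|\alpha_k|^2)\le{\rm const}.
 \label{eq:entropy}
\end{equation}
The equality is Szeg\H{o}'s \cite{simon}.
The bound says that after $M$ periods the packet is still at a finite
distance from the span of its states after $0,\dots,M-1$ periods.

Our fourth result has two parts.
If $\tau/N\to0$, then
\begin{equation}
 \langle f(x)\rangle-\oint\E f(gB/B_\tau)\to0
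 \label{eq:mix}
\end{equation}
in probability.
If $\tau/N\to\epsilon\in(0,1]$, then
\begin{equation}
 \E\langle f(x)\rangle=\int\! fP_{\rm PT}\,(1-\kappa R)\,dx
 +O(\epsilon^{3/2})+o(1),
 \label{eq:parab}
\end{equation}
where $\kappa=\sqrt{8\pi}\,\epsilon$ and
\begin{equation}
 R(x)=\frac{x^2-4x+1}2-\frac{x^2-2x-1}{4\sqrt2}.
\end{equation}

Both proofs start from the following observations, with $L\to\infty$ and
$LM/N\to0$.
By eq.~(\ref{eq:entropy}) and $\oint B=1$, the integral $\oint|\ln B|$ is
bounded, and so is $\oint|\ln B_\tau|$ by Jensen's inequality.
Both envelopes are thus bounded above and below outside sets of
arbitrarily small measure.
Since $1/B$ is a trigonometric polynomial of degree at most $M$, the
function $\ln B$ truncated at $\pm\Lambda$ has total variation at most
$4M\Lambda=o(N/L)$.
Hence $B$ is constant on most arcs, up to a factor $1+o(1)$.
A vanishing fraction of the arcs, even if chosen randomly, holds a
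vanishing fraction of the levels, by the Cauchy--Schwarz inequality and
the moment bound on the reference counts.
Finally, the mean number of levels with $a(\theta_j)>\delta$ is at most
$M(1+1/\delta)$.
For most levels, then,
\begin{equation}
 Nw_j=B(\theta_j)\,g_j\,[1+o(1)].
 \label{eq:factor}
\end{equation}

To prove eq.~(\ref{eq:mix}) we must show that $I_\tau$ is close to
$B_\tau$.
At fixed $|z|<1$, eq.~(\ref{eq:F}) maps the disk $|s|<1$ into the right
half plane.
Harnack's inequality gives ${\rm Re}\,F\ge(1-2|s|)\,{\rm Re}\,F_0$.
Both real parts have unit mean on the circle $|z|=e^{-1/\tau}$, so on that
circle
\begin{equation}
 \oint|{\rm Re}\,(F-F_0)|\le4\oint|s|\,{\rm Re}\,F_0 .
 \label{eq:harnack}
\end{equation}
Now $\hat F=(1+s)/(1-s)=1+2\sum_{t\ge1}\hat c_tz^t$ belongs to a COE
spectrum of $n$ levels, and $|s|\le|\hat F-1|$.
Its intensities satisfy
$\E\hat w_j\hat w_l=(1+2\delta_{jl})/[n(n+2)]$, so eq.~(\ref{eq:form})
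gives $\E|\hat c_t|^2\le4/n$.
The $\hat c_t$ are uncorrelated by rotation invariance, whence
$\E|s|^2\le8\tau/n$.

The left side of eq.~(\ref{eq:harnack}) compares the spectrum with $B$
after smoothing by a Poisson kernel.
The window $K$ is that kernel convolved with one whose Fourier
coefficients are $e^{|t|/\tau-t^2/8\tau^2}$.
The latter has bounded $L^1$ norm, because $e^{|u|-u^2/8}$ has an
integrable Fourier transform.
Therefore
\begin{equation}
 \E\oint|I_\tau-B_\tau|\le C(\tau/n)^{1/2}.
\end{equation}
Choose $L$ so that also $L\tau/N\to0$.
Both $\oint|I_\tau'|$ and $\oint|B_\tau'|$ are at most
$\oint|K'|\le C\tau$, so on most arcs the two functions are within $o(1)$
of the same constant.
By eq.~(\ref{eq:factor}), $x_j=g_j(B/B_\tau)[1+o(1)]$ for most levels,
with $B/B_\tau$ evaluated at the left end of the arc.
The law of large numbers within each arc gives eq.~(\ref{eq:mix}).

Equation~(\ref{eq:mix}) describes the initial fall and the plateau.
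The characteristic function of $\ln g$,
$2^{i\omega}\Gamma(\frac12+i\omega)/\sqrt\pi$, has no zeros.
The histogram therefore tends to PT if and only if $B/B_\tau\to1$ in
measure.
This holds for all $1\ll\tau\ll N$ when $B$ converges in $L^1$ to a fixed
envelope, such as that of linear scar theory.

It also holds for any data obeying eq.~(\ref{eq:entropy}) when
$M\ll\tau\ll N$.
Indeed, $\min(B,\Lambda)$ has total variation at most $2M\Lambda$, so
smoothing changes it by $O(M\Lambda/\tau)$ in $L^1$.
The remainder of $B$ has mass at most one, and lies on at most $M$
intervals of total measure at most $1/\Lambda$.
Smoothing moves only $o(1)$ of this mass farther than $(M\tau)^{-1/2}$
from them, and this margin has measure $O(\sqrt{M/\tau})$.
Since $\Lambda$ is arbitrary, the claim follows.
Some such condition is needed: in the example of eq.~(\ref{eq:example}),
with fixed $\alpha\ne0$, one has $B_\tau\to1$ for $\tau\ll M$, and a single
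late recurrence spoils PT throughout that range.

To prove eq.~(\ref{eq:parab}) we first remove the data.
Divide the circle into cells of one mean spacing.
As with the arcs, a small fraction of the cells holds a small fraction of
the levels.
Consider the part of $I_\tau$ due to levels more than $D$ cells away.
Because $\sum_jw_j=1$ and $\tau\simeq\epsilon N$, its maximum over a cell,
averaged over cells, tends to zero as $D\to\infty$, uniformly in $N$.
The same is true of each reference spectrum.
These parts can be neglected in comparison with the term $w_jK(0)$, which
by eq.~(\ref{eq:factor}) is bounded below except for an arbitrarily small
fraction of the levels.
For fixed $D$, most levels are more than $D$ cells away from the ends of
the arcs, and from every level at which eq.~(\ref{eq:factor}) or
$N(\theta_j-\hat\theta_j)\to0$ fails.
For these levels $B$ cancels from $x_j$, which agrees with its value in
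the reference spectrum.
By stationarity, $\E\langle f(x)\rangle$ equals its value for a COE
spectrum of $n$ levels, up to $o(1)$.

In that spectrum put $k_{jl}=K(\theta_j-\theta_l)/n$, so that
$k_{jl}\le k_{jj}\to\kappa$.
Then
\begin{equation}
 x_j=\frac{g_j}{1+d(\theta_j)+\xi_j},\qquad
 \xi_j=\sum_lk_{jl}(g_l-1),
\end{equation}
where $d(\theta)=n^{-1}\sum_lK(\theta-\theta_l)-1$.
By eq.~(\ref{eq:form}),
\begin{equation}
 0\le\E\langle d\rangle\le\frac2{n^2}\sum_t|t|\,e^{-t^2/8\tau^2}
 =O(\epsilon^2).
 \label{eq:d}
\end{equation}
At fixed $\theta$ the same bound gives $\E d^2=O(\epsilon^2)$ and
$\E d'^2=O(\tau^2\epsilon^2)$.
The maximum of $d^2$ over a cell thus has mean $O(\epsilon^2)$.
The number of levels in a cell has a bounded fourth moment, so H\"older's
inequality gives $\E\langle|d|^{3/2}\rangle=O(\epsilon^{3/2})$.

Next let $S_j=\sum_lk_{jl}^2$.
Up to exponentially small terms, $K^2$ is $K(0)/\sqrt2$ times the window
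of parameter $\sqrt2\,\tau$.
Equation~(\ref{eq:d}) then gives
$\E\langle S\rangle=\kappa/\sqrt2+O(\epsilon^3)$ for large $n$.
Given the levels and $g_j$, the variable $\xi_j$ has mean $k_{jj}(g_j-1)$
and mean square $2S_j+k_{jj}^2[(g_j-1)^2-2]$.
Given only the levels, $\E|\xi_j|^3\le CS_j^{3/2}$.
Since $S_j\le k_{jj}[1+d(\theta_j)]$, we get
$\E\langle|\xi|^3\rangle=O(\epsilon^{3/2})$.

The function $f(g/u)$ is bounded, and its derivatives in $u$ are bounded
for $u\ge1/2$, uniformly in $g$.
Taylor's formula and Young's inequality give
\begin{align}
 f\Big(\frac g{1+d+\xi}\Big)={}&f-(d+\xi)\,gf'
 +\frac{\xi^2}2\,(2gf'+g^2f'')\nonumber\\
 &+O(|d|^{3/2}+|\xi|^3),
\end{align}
where the right side is evaluated at $g$.
Up to $O(\epsilon^{3/2})$, its average is
\begin{equation}
 \E f-\kappa\,\E[(g-1)gf']+\frac\kappa{\sqrt2}\,\E[2gf'+g^2f''].
\end{equation}
Integration by parts against $P_{\rm PT}$ turns the last two expectations
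into $\frac12\E[(g^2-4g+1)f]$ and $\frac14\E[(g^2-2g-1)f]$.
This proves eq.~(\ref{eq:parab}).

The squared deviation of the mean histogram from PT, measured with smooth
bins, therefore starts to grow as $(\tau/N)^2$, with a coefficient that
does not depend on the data.
The plateau and the parabola both occur already for $M=1$.
By themselves they are thus no evidence for particular long POs, which
affect the limiting histogram only through $B/B_\tau$.
This does not bear on the separate identification of such orbits by Fourier
analysis in Ref.~\onlinecite{wbvb}.

The constants show why the plateau ends well before $T_H$.
The relative excess $-\kappa R$ is about $7\tau/N$ near $x=2.5$.
Moreover, $I_\tau(\theta_j)\ge w_jK(0)$ gives
$x_j\le N/(\sqrt{8\pi}\,\tau)$, which excludes PT for every $\epsilon>0$.
This cutoff reaches the range $x<5$ used in Ref.~\onlinecite{wbvb} at
$\tau\simeq N/25$.
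For the stadium considered there, Weyl's law gives $N\simeq0.45k$ at wave
number $k$.
At the top of the samples of 1000, 4000 and 8000 states, the corresponding
orbit lengths $4\tau$ are about 7, 12 and 17, while the lengths quoted
there are 6.5, 9 and 16.
This comparison is only indicative, since those samples pool bands of
different sizes.

In summary, RMT conditioned on the recurrences of a wave packet is exactly
solvable.
Its envelope is the maximum entropy spectrum of those recurrences.
Fluctuations about the local mean follow PT precisely when the known
dynamics is short compared with the Heisenberg time.
Dividing instead by a smoothed spectrum gives a mixture of PT laws set by
the unresolved recurrences, then a plateau, and finally a universal
departure whose leading term is eq.~(\ref{eq:parab}).

\end{document}
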